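# A short proof of the Grädel–Mrkonjić theorem on elementary equivalence in semiring semantics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grädel and Mrkonjić proved that elementarily equivalent finite interpretations are isomorphic over ℕ, ℕ[X] and the Viterbi and tropical semirings. They also proved that this fails over fully idempotent semirings with at least three elements and over 𝕎[X], 𝔹[X] and 𝕊[X]. We give a short, self-contained proof of all these results. One two-element example proves every negative case. The positive cases follow from a sum of squares and from one monomial with decreasing exponents. The proof also shows that multiplicative cancellation is necessary for a positive answer, and that a single axiom suffices over ℕ and ℕ[X].

## 1. Definitions and results

Semirings are commutative, vocabularies are finite and relational, and universes are finite and non-empty.

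A *$K$-interpretation* $\pi$ assigns an element of the semiring $K$ to each literal $R\bar d$ and $\neg R\bar d$ over its universe. It is *model-defining* if exactly one literal in each complementary pair has value $0$.

Following Grädel and Tannen [GT], a first-order sentence $\varphi$ in negation normal form has a value $\pi[\![\varphi]\!]\in K$. Equalities and inequalities take their truth values $0$ or $1$; $\lor$ and $\exists$ are sums; $\land$ and $\forall$ are products.

We write $\pi\equiv\rho$ if $\pi$ and $\rho$ agree on all sentences. We write $\pi\cong\rho$ if some bijection of their universes preserves the values of all literals. Clearly $\cong$ implies $\equiv$. A set $\Phi$ of sentences *axiomatises* $\pi$ if every interpretation that agrees with $\pi$ on $\Phi$ is isomorphic to $\pi$.

Let $X$ be a finite set of indeterminates. Besides $\mathbb N$ and $\mathbb N[X]$, we consider the following semirings.

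- The Viterbi semiring $\mathbb V=([0,1],\max,\cdot,0,1)$ and the tropical semiring $\mathbb T=([0,\infty],\min,+,\infty,0)$. They are isomorphic via $-\log$.
- The semiring $\mathbb B[X]$ of polynomials with Boolean coefficients, its quotient $\mathbb W[X]$ by $\xi^2=\xi$ for $\xi\in X$, and its quotient $\mathbb S[X]$, in which a monomial absorbs its multiples.
- *Fully idempotent* semirings, which satisfy $a+a=a\cdot a=a$. These include the bounded distributive lattices, and hence the min-max semirings and $\mathrm{PosBool}[X]$.

### The known theorem

**Theorem (Grädel–Mrkonjić [GM]).**

1. There are model-defining $\pi\equiv\rho$ with $\pi\not\cong\rho$ over:
   - every fully idempotent semiring with at least three elements;
   - $\mathbb W[X]$, $\mathbb B[X]$ and $\mathbb S[X]$, for $|X|\ge2$;
   - every additively idempotent semiring with non-zero $a,b,c$ such that $ab=ac$, $b\ne c$ and $a+b=a+c=a$.
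2. Over $\mathbb N$ and $\mathbb N[X]$, every interpretation is axiomatisable.
3. Over $\mathbb V$ and $\mathbb T$, every interpretation is finitely axiomatisable, but the number of axioms needed is unbounded.

The axiom sets constructed in [GM] for part 2 are infinite. The precise lower bound in part 3 is Proposition D below.

### What we prove

**Theorem A.** Let $K$ be any semiring with elements $a\neq0$ and $b\ne c$ such that $ab=ac$. For every $n\ge2$ there are elementarily equivalent, non-isomorphic $K$-interpretations with $n$ elements and two unary predicates. They are model-defining if $b,c\neq0$.

**Theorem B.** Every interpretation over $\mathbb N$ or $\mathbb N[X]$ is axiomatised by a single sentence.

**Theorem C.** Let $\pi$ be an interpretation over $\mathbb V$ or $\mathbb T$ in which exactly $\ell$ literals have a value other than the semiring zero. Then $\pi$ is axiomatised by at most $\ell+2$ sentences. Within the class of model-defining interpretations, $\ell+1$ sentences suffice.

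### What is new

The main contribution is the simpler proof. The table compares it with the original.

| Case | Proof in [GM] | Proof here |
|---|---|---|
| Negative results | Separating sets of homomorphism pairs, a reduction theorem, two constructions of such sets, and a separate cancellation lemma (§§4, 6) | One example: split a polynomial into the terms with and without one variable |
| $\mathbb N$, $\mathbb N[X]$ | Radix encoding, a lemma on sums of large powers, and an encoding of bounded polynomials by integers (§5.4) | A sum of squares vanishes only if each term does |
| $\mathbb V$, $\mathbb T$ | Rapidly growing exponents chosen from the least gap between values, followed by a sorting lemma (§§5.1–5.2) | The exponents $\ell,\ell-1,\dots,1$ and one division |

To my knowledge, three features of the statements are also new.

- Theorem A needs neither idempotence nor the condition $a+b=a+c=a$.
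- Theorem B answers Questions 3 and 4 of [GM], on finite and single-sentence axiomatisability, for $\mathbb N$ and $\mathbb N[X]$.
- The axioms in Theorem C depend only on the order of the values and on which values are zero. Their length does not depend on the gaps between values.

### Related work and credit

Brinke, Grädel and Mrkonjić [BGM] later developed the homomorphism method into a game for lattice semirings. They also proved that Ehrenfeucht–Fraïssé games are complete over $\mathbb N$ and $\mathbb N[X]$, which refines part 2 by quantifier rank.

Theorem C is related to the separation of orbits of permutation groups on $\mathbb R^k$ by max filters and tropical invariants [CIMP, D, K]. Those results separate all orbits at once. We need to isolate only one orbit, but must allow the semiring zero as a coordinate.

The use of a symmetric generic polynomial in Section 2 comes from [GM, §6]; the marking predicate $P$ is what removes their extra hypotheses. The formula $\delta$ in Section 3 is classical and is also used in [GM]. Orbit sums and staircase exponents are standard in invariant theory (see [Gö]), and products of squared distances are standard in moment problems. Section 6 condenses the lower-bound argument of [GM] and is not new. No proof below relies on a cited result.

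## 2. The negative results

**Proof of Theorem A.** Let $\pi(r,s,t)$ be the following interpretation on $\{1,\dots,n\}$. The last row is absent when $n=2$.

| element | $P$ | $\neg P$ | $Q$ | $\neg Q$ |
|:-:|:-:|:-:|:-:|:-:|
| $1$ | $r$ | $0$ | $s$ | $0$ |
| $2$ | $0$ | $r$ | $t$ | $0$ |
| $3,\dots,n$ | $0$ | $1$ | $1$ | $0$ |

We compare $\pi(a,b,c)$ with $\pi(a,c,b)$. Both are model-defining if $b,c\ne0$. They are not isomorphic, because the only element with a non-zero $P$-value has $Q$-value $b$ in one and $c$ in the other.

Fix a sentence $\varphi$. Evaluating it uses only sums and products, so its value is a polynomial in $r,s,t$ with coefficients in $\mathbb N$. Separate the terms that contain $r$:
$$\pi(r,s,t)[\![\varphi]\!]=G(s,t)+r\,H(r,s,t).$$

Swapping the elements $1$ and $2$ is an isomorphism from $\pi(0,b,c)$ to $\pi(0,c,b)$. Hence
$$G(b,c)=G(c,b).$$

Since $ab=ac$, the factors $b$ and $c$ can be exchanged, one at a time, in any product that contains $a$. Hence
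$$a\,H(a,b,c)=a\,H(a,c,b).$$

Adding the two equations gives $\pi(a,b,c)[\![\varphi]\!]=\pi(a,c,b)[\![\varphi]\!]$. ∎

**Deduction of part 1.** The third family in part 1 satisfies the hypothesis by definition. For the others we choose $a,b,c$ as follows.

- If $e^2=e\notin\{0,1\}$, take $(a,b,c)=(e,e,1)$. This covers every fully idempotent semiring with at least three elements. With $e\in X$, it also covers $\mathbb W[X]$.
- In $\mathbb B[X]$ and $\mathbb S[X]$, take distinct $\xi,\eta\in X$ and put $a=b=\xi^2+\xi\eta+\eta^2$ and $c=\xi^2+\eta^2$. Distinct monomials of equal degree do not absorb each other, so $b\ne c$. On the other hand,
$$ab=ac=\xi^4+\xi^3\eta+\xi^2\eta^2+\xi\eta^3+\eta^4.$$

**Remark.** When $a+b=a+c=a$, as in the last example, [GM] needs only one unary predicate $R$. This version follows too. Take $n=2$, and in each sentence replace $Rx$ by $Px\lor Qx$ and $\neg Rx$ by $x\ne x$. Our pair then defines the two interpretations with $R$-values $(a,c)$ and $(a,b)$ and with $\neg R$ identically $0$. These are therefore elementarily equivalent, and they are not isomorphic.

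## 3. Sentences for monomials

Both positive results use the same kind of sentence. Fix an interpretation $\pi$ with $n$ elements. Let $L_1,\dots,L_k$ list all relational literals in the variables $\bar x=(x_1,\dots,x_n)$.

If an $n$-tuple $\bar d$ lists the universe of an interpretation $\rho$ without repetition, call
$$\bigl(\rho(L_1(\bar d)),\dots,\rho(L_k(\bar d))\bigr)\in K^k$$
a *profile* of $\rho$. Let $\mathcal P(\rho)$ be the multiset of profiles, one for each such $\bar d$. It has $n!$ members if $\rho$ has $n$ elements, and is empty otherwise.

The list $L_1(\bar d),\dots,L_k(\bar d)$ contains each literal over the universe exactly once. This has two consequences:

- The profiles of one interpretation are coordinate permutations of each other.
- Two interpretations with a common profile are isomorphic, by matching the two tuples.

The formula
$$\delta(\bar x)=\bigwedge_{i<j}x_i\ne x_j\ \land\ \forall y\bigvee_i y=x_i$$
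has value $1$ on tuples that list the universe without repetition, and $0$ on all others. For a monomial $m=z_1^{e_1}\cdots z_k^{e_k}$, define the sentence
$$\langle m\rangle=\exists\bar x\,\bigl(\delta(\bar x)\land L_1^{e_1}\land\dots\land L_k^{e_k}\bigr),$$
where $L^e$ stands for $e$ conjuncts $L$ and is omitted if $e=0$. By the definition of the semantics, every $\rho$ satisfies
$$\rho[\![\langle m\rangle]\!]=\sum_{v\in\mathcal P(\rho)}m(v).\tag{1}$$

## 4. The semirings ℕ and ℕ[X]

**Proof of Theorem B.** The case of $\mathbb N$ is $X=\varnothing$. We compute in $\mathbb Z[X]$. This is an ordered integral domain, in which a polynomial is positive if its lexicographically leading coefficient is positive. Put
$$f(z_1,\dots,z_k)=\prod_{u\in\mathcal P(\pi)}\ \sum_{i=1}^k(z_i-u_i)^2 .$$
For every $v\in\mathbb N[X]^k$ we have $f(v)\ge0$, with equality exactly when $v$ is a profile of $\pi$.

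Expand $f=\sum_{m\in M}c_m\,m$, where $M$ is a finite set of monomials in $z_1,\dots,z_k$ and $c_m\in\mathbb Z[X]$. Take as axioms $\langle1\rangle$ and the sentences $\langle m\rangle$ for $m\in M$.

Suppose that $\rho$ agrees with $\pi$ on these axioms. Then $\rho$ has a profile, since $\rho[\![\langle 1\rangle]\!]=n!\neq0$. By (1),
$$\sum_{v\in\mathcal P(\rho)}f(v)=\sum_{m\in M}c_m\,\rho[\![\langle m\rangle]\!]=\sum_{m\in M}c_m\,\pi[\![\langle m\rangle]\!]=\sum_{u\in\mathcal P(\pi)}f(u)=0 .$$
The terms on the left are non-negative, so they all vanish. Thus every profile of $\rho$ is a profile of $\pi$, and $\rho\cong\pi$. This proves part 2 of the known theorem, with finitely many axioms.

To obtain a single axiom, use $J(s,t)=(s+t)^2+s$. This map is injective on $\mathbb N^2$: since $(s+t)^2\le J(s,t)<(s+t+1)^2$, its value determines $s+t$ and then $s$. It is therefore injective on $\mathbb N[X]^2$, because a polynomial is determined by its values on $\mathbb N^X$. So two interpretations agree on both $\varphi$ and $\psi$ if and only if they agree on
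$$\bigl((\varphi\lor\psi)\land(\varphi\lor\psi)\bigr)\lor\varphi .$$
Repeating this step merges the finitely many axioms into one. ∎

## 5. The Viterbi and tropical semirings

**Proof of Theorem C.** It suffices to treat $\mathbb V$, where the sum in (1) is a maximum. Fix a profile $u$ of $\pi$, and number the literals so that
$$u_1\ge\dots\ge u_\ell>0,\qquad u_i=0\ \text{ for } i>\ell .$$
Put $m=z_1^{\ell}z_2^{\ell-1}\cdots z_\ell$, with $m=1$ if $\ell=0$. Take the axioms
$$\langle m\rangle,\ \langle mz_1\rangle,\ \dots,\ \langle mz_k\rangle .$$

*Each of these monomials attains its maximum over $\mathcal P(\pi)$ at $u$.* Recall that every profile of $\pi$ is a permutation of $u$.

- In $m$, and in $mz_i$ for $i\le\ell$, the exponents are non-increasing. Such a monomial is a product of factors $z_1z_2\cdots z_j$. Each factor is maximal at $u$, where it is the product of the $j$ largest entries.
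- For $i>\ell$, the monomial $mz_i$ involves $\ell+1$ distinct variables. It therefore vanishes at every profile of $\pi$.

Now suppose that $\rho$ agrees with $\pi$ on the axioms. Since $\rho[\![\langle m\rangle]\!]=m(u)>0$, some profile $v$ of $\rho$ has $m(v)=m(u)$. For every $i$,
$$m(v)\,v_i\ \le\ \rho[\![\langle mz_i\rangle]\!]\ =\ \pi[\![\langle mz_i\rangle]\!]\ =\ m(u)\,u_i .$$
Dividing by $m(u)$ gives $v_i\le u_i$. For $i>\ell$ this means $v_i=0=u_i$. For $i\le\ell$, a strict inequality would give $m(v)<m(u)$. Hence $v=u$, and $\rho\cong\pi$.

It remains to count. The axioms $\langle mz_i\rangle$ with $i>\ell$ all have value $0$ in $\pi$, so they can be replaced by their disjunction. This leaves at most $\ell+2$ sentences.

If $\pi$ and $\rho$ are model-defining, that disjunction can be dropped. The other $\ell+1$ axioms give $v_i=u_i>0$ for $i\le\ell$. The remaining literals are the complements of $L_1,\dots,L_\ell$, so they have value $0$ in both profiles. ∎

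**Remark.** Over $\mathbb V$ and $\mathbb T$ one can also evaluate sentences on infinite universes. There $\delta$ is identically zero, so the axiom $\langle m\rangle$ excludes infinite $\rho$ as well.

## 6. The lower bound

For completeness we prove the remaining assertion of part 3, following [GM].

**Proposition D.** Let $\pi$ be a model-defining $\mathbb T$-interpretation with $2\ell$ literals. Suppose that its $\ell$ finite values $u_1,\dots,u_\ell$ are linearly independent over $\mathbb Q$. Then no set of fewer than $\ell$ sentences axiomatises $\pi$, even among model-defining interpretations on the same universe.

**Proof.** We use ordinary real arithmetic. By independence, all $u_i$ are positive. For $v\in\mathbb R_{>0}^\ell$, let $\pi_v$ be obtained from $\pi$ by replacing each $u_i$ with $v_i$.

For a sentence $\varphi$, the function $v\mapsto\pi_v[\![\varphi]\!]$ is either constantly $\infty$ or a minimum of finitely many linear forms with coefficients in $\mathbb N$. Distinct forms take distinct values at $u$, by independence. So near $u$ the function is either constantly $\infty$ or a single linear form.

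Fewer than $\ell$ linear forms on $\mathbb R^\ell$ vanish at a common vector $w\ne0$. Hence, given fewer than $\ell$ sentences, there is $w\neq0$ such that $\pi_{u+tw}$ agrees with $\pi$ on all of them for every sufficiently small $t$. These are infinitely many interpretations on the same finite universe, and only finitely many of them can be isomorphic to $\pi$. ∎

For example, one element with two unary predicates of values $1$ and $\sqrt2$ cannot be axiomatised by a single sentence. The proposition transfers to $\mathbb V$, with multiplicative independence in place of linear independence. Together with Theorem C, it shows that such interpretations need either $\ell$ or $\ell+1$ axioms within the model-defining class.
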